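\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand\themthm{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Iso}{\mathrm{Iso}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\met}{\langle\cdot,\cdot\rangle}
\newcommand{\zsp}{\mathbf{0}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
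\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frv}{\mathfrak{v}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\sltwo}{\mathfrak{sl}_2(\RR)}
\newcommand{\gs}{\frg_{\rm s}}
\newcommand{\ms}{\frm_{\rm s}}
\newcommand{\ps}{\frp_{\rm s}}
\newcommand{\lf}{^{\rm L}}
\newcommand{\rf}{^{\rm R}}

\begin{document}

\title[Isometry Lie algebras in arbitrary signature]{Isometry Lie algebras of homogeneous spaces of finite volume in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

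\begin{abstract}
We characterize the isometry Lie algebras of pseudo-Riemannian homogeneous spaces of finite volume, with no restriction on the metric index. A simply connected Lie group acts transitively, isometrically and almost effectively on such a space of index at most $\ell$ if and only if it has a bi-invariant metric of index at most $\ell$ and contains a lattice. One further condition on the lattice, which is automatic for $\ell\le2$ but not in general, singles out the Lie algebras of full isometry groups. The proofs rest on a normal form: every nil-invariant symmetric bilinear form is the sum of an invariant form and a form pulled back from a compact quotient algebra. This sharpens the invariance theorem of Baues, Globke and Zeghib and extends their structure theorem from index two to every index. We also list the algebras that occur in index two and for simply connected spaces.
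\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

Let $\met$ be a symmetric bilinear form on a finite-dimensional real Lie algebra $\frg$. The form is \emph{invariant} if all operators $\ad(X)$ are skew. It is \emph{nil-invariant} if the nilpotent elements in the Lie algebra of the Zariski closure of $\Inn(\frg)$ are skew. It is \emph{effective} if its kernel $\frg^\perp$ contains no non-zero ideal.

By a \emph{scalar product} we mean a non-degenerate symmetric form. If its signature is $(p,n)$, its \emph{index} is $\min(p,n)$. The \emph{relative index} of $\met$ is the index of the scalar product on $\frg/\frg^\perp$.

In this paper we describe all nil-invariant forms in terms of invariant ones. We then determine which Lie algebras come from homogeneous spaces.

\medskip
\paragraph{\emph{Isometry Lie algebras and earlier work}}
A transitive and almost effective isometric action on a pseudo-Riemannian manifold of finite volume induces an effective nil-invariant form on the Lie algebra of the acting group. The basic examples are the quotients $G/\Gamma$, where $G$ has a bi-invariant metric and $\Gamma$ is a lattice. In general the stabilizer is not discrete and the form is not invariant.

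The Lorentzian case goes back to Adams and Stuck \cite{AS} and Zeghib \cite{Z1,Z2}. In arbitrary signature, Baues and Globke \cite{BG} showed that a solvable group yields only the basic examples.

The work closest to ours is that of Baues, Globke and Zeghib \cite{BGZ}. They proved that a nil-invariant form is invariant under the solvable radical and the non-compact simple subalgebras. From this they obtained a structure theorem and a list of algebraic models for relative index at most two. They showed by examples that the structure theorem fails in index three, and they left open which models of index two are realized by homogeneous spaces. In \cite{BGZ2} they treat pseudo-Hermitian spaces, and describe the general homogeneous problem as intractable.

Lie algebras with an invariant scalar product are much better understood. Medina \cite{medina} classified them in index one. Kath and Olbrich \cite{KO1,KO2} gave a general classification scheme and lists for index two and three. The existence of lattices was decided by Medina and Revoy \cite{MR} for oscillator groups, and by Kath \cite{kath} for the indecomposable solvable groups of index two.

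\subsection{Main results and structure of the paper}
Write $\frg=(\frk\times\frs)\ltimes\frr$, where $\frr$ is the solvable radical, $\frk$ is semisimple of compact type, and $\frs$ is semisimple without factors of compact type. We use the ideals
\[
\gs=\frs\ltimes\frr,\qquad \frc=[\frg,\gs]=\frs+[\frg,\frr].
\]
A Lie algebra is called \emph{compact} if it is the product of a semisimple algebra of compact type and an abelian algebra. The quotient $\frg/\frc$ is compact. Let $\pi:\frg\to\frg/\frc$ be the projection.

\subsection*{Normal form and structure for arbitrary index}
In Section \ref{sec:nil} we sharpen \cite[Theorem A]{BGZ} to a complete description.

\begin{mthm}\label{mthm:normal}
A symmetric bilinear form on $\frg$ is nil-invariant if and only if it equals $b_0+\pi^*b$, where $b_0$ is an invariant symmetric form on $\frg$ and $b$ is an arbitrary symmetric form on $\frg/\frc$.
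\end{mthm}

Now fix a decomposition into ideals
\begin{equation}\label{eq:mu}
\frg=\frm\times\fru,
\end{equation}
where $\fru$ is compact and $\frm$ has no non-zero compact direct factor. Every Lie algebra has such a decomposition, and our statements hold for any choice of it. Section \ref{sec:radical} contains the following replacement for \cite[Theorem D]{BGZ}, valid for every index.

\begin{mthm}\label{mthm:structure}
Let $\met$ be an effective nil-invariant symmetric bilinear form on $\frg$. Then
\[
\met=q+\pi^*b,
\]
where $q$ is an invariant scalar product on $\frm$, extended by zero on $\fru$, and $b$ is a symmetric form on $\frg/\frc=(\frm/\frc)\times\fru$. Moreover:
\begin{enumerate}
\item The restriction of $\met$ to $\frm$ is non-degenerate and has the signature of $q$.
\item The orthogonal complement of $\frm$ is the graph of a linear map $\varphi$ from $\fru$ to the center of $\ms$. It is isometric to $(\fru,b|_\fru)$.
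\item $\frg^\perp$ is the graph of the restriction of $\varphi$ to the kernel of $b|_\fru$.
\end{enumerate}
\end{mthm}

\begin{mcor}\label{mcor:index}
A Lie algebra has an effective nil-invariant form of relative index at most $\ell$ if and only if it has an invariant scalar product of index at most $\ell$. In that case, the simple Levi factors acting non-trivially on the solvable radical have total dimension at most $\ell$.
\end{mcor}

The bound is attained by the cotangent algebra $\frf\ltimes\frf^*$ of any semisimple $\frf$. As simple algebras have dimension at least three, it explains why the Levi decomposition is direct for $\ell\le2$ and need not be for $\ell=3$.

\subsection*{Realization by homogeneous spaces}
Let $G$ and $Q$ be the simply connected Lie groups with Lie algebras $\frg$ and $\frm$. Our main result, proved in Section \ref{sec:lattices}, says that every transitive isometry algebra already occurs in a basic example.

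\begin{mthm}\label{mthm:transitive}
For $\ell\ge0$, the following are equivalent:
\begin{enumerate}
\item $G$ acts transitively, isometrically and almost effectively on a pseudo-Riemannian manifold of finite volume and index at most $\ell$.
\item $\frg$ has an invariant scalar product of index at most $\ell$, and $G$ contains a lattice.
\item $\frm$ has an invariant scalar product of index at most $\ell$, and $Q$ contains a lattice.
\end{enumerate}
The same holds for compact manifolds and uniform lattices.
\end{mthm}

The full isometry group of $G/\Gamma$ can be larger than $G$. For a subgroup $L$ of $Q$, let $\delta(L)$ be the dimension of the space of $L$-fixed vectors in the compact semisimple algebra $\frm/\ms$. In Section \ref{sec:full} we prove:

\begin{mthm}\label{mthm:full}
For $\ell\geq0$, the following are equivalent:
\begin{enumerate}
\item $\frg$ is isomorphic to the Lie algebra of $\Iso(M)$ for a pseudo-Riemannian homogeneous space $M$ of finite volume and index at most $\ell$.
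\item $\frm$ has an invariant scalar product of index at most $\ell$, and $Q$ contains a lattice $\Gamma$ with $\delta(\Gamma)\le\dim\frz(\fru)$.
\end{enumerate}
The same holds for compact spaces and uniform lattices. In either case $M$ can be chosen locally symmetric.
\end{mthm}

Here $\delta(\Gamma)\le\dim\frm/\ms\le\ell$. So if $\frg$ occurs in Theorem \ref{mthm:transitive}, then $\frg\times\RR^\ell$ occurs in Theorem \ref{mthm:full}. Example \ref{ex:quaternion} shows that $\frg$ itself need not occur there.

These theorems do not classify invariant scalar products or lattices. They show that the geometric problem is equivalent to those two problems. For $\ell\le2$ the known classifications suffice, and Section \ref{sec:examples} answers the realization question of \cite{BGZ}.

\begin{mcor}\label{mcor:two}
For $\ell=2$, the algebras in Theorems \ref{mthm:transitive} and \ref{mthm:full} are the same. They are the products $\frm\times\fru$, with $\fru$ any compact algebra and $\frm$ one of the following:
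\begin{enumerate}
\item[(I)] A product of at most two factors, each of which is $\sltwo$ or a Lorentzian oscillator algebra with commensurable frequencies.
\item[(II)] A solvable algebra with an indecomposable invariant scalar product of index two, whose parameters satisfy Kath's lattice criterion \cite{kath}.
\end{enumerate}
\end{mcor}

Finally, Section \ref{sec:sc} treats simply connected spaces. By \cite[Theorems G and H]{BGZ}, their isometry algebras have compact Levi factor and abelian radical, and are compact if $\ell\le2$. We obtain the exact list for transitive groups.

\begin{mthm}\label{mthm:sc}
The group $G$ acts transitively, isometrically and almost effectively on a simply connected pseudo-Riemannian manifold of finite volume and index at most $\ell$ if and only if
\[
\frg\cong(\frk_1\ltimes\frk_1^*)\times\frk_0\times\RR^d,\qquad
\dim\frk_1\le\ell,\qquad \rank\frk_0\ge\max(\dim\frk_1,d),
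\]
with $\frk_0,\frk_1$ semisimple of compact type, possibly zero. If $\frg$ is the full isometry algebra of the manifold, then also $d\ge\dim\frk_1$.
\end{mthm}

\subsection*{Notations and conventions}
Manifolds carrying a metric are connected. The identity component of a Lie group $L$ is $L^\circ$, and its Lie algebra is $\frl$. The center of $\frg$ is $\frz(\frg)$, and $W^L$ is the space of $L$-fixed vectors in a module $W$. A closed subgroup has \emph{finite covolume} if the quotient carries a finite invariant measure, and is \emph{uniform} if the quotient is compact.

In \eqref{eq:mu} we write $\fru=\frk_0\times\RR^d$ with $\frk_0$ semisimple, so that $G=Q\times U$ with $U=K_0\times\RR^d$. The compact part of a Levi subalgebra of $\frm$ is $\frk_1\cong\frm/\ms$. The nilradicals of $\frm$ and $Q$ are $\frn$ and $N$.

\section{Isometry Lie algebras and subgroups of finite covolume}\label{sec:prelim}

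We use two results of Baues, Globke and Zeghib.

\begin{thm}[{\cite[Corollary 2.2 and Theorem A]{BGZ}}]\label{thm:BGZ}\hfill
\begin{enumerate}
\item Let $G$ act transitively and isometrically on a pseudo-Riemannian manifold $G/H$ of finite volume. The pull-back of the metric to $\frg$ is nil-invariant, with kernel $\frh$.
\item A nil-invariant symmetric form on $\frg$ is $\gs$-invariant, and its restriction to $\gs$ is $\frg$-invariant.
\end{enumerate}
\end{thm}

If the action in (1) is almost effective, then the form is effective. We also need the following standard facts about a connected Lie group $P$.
\begin{enumerate}
\item[(F1)] For closed subgroups $H\subseteq H'\subseteq P$, the group $H$ has finite covolume in $P$ if and only if $H$ has finite covolume in $H'$ and $H'$ has finite covolume in $P$ \cite[Lemma 1.6]{rag}. The closure of the image of such an $H$ in a quotient of $P$ has finite covolume.
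\item[(F2)] If $H$ has finite covolume, the Zariski closure of $\Ad(H)$ contains $\Ad(S)$, where $S$ is the non-compact part of a Levi subgroup \cite[Lemma 3.1]{mostow}, see also \cite{dani}.
\item[(F3)] If no compact simple Levi factor centralizes the solvable radical, then every lattice of $P$ meets the nilradical in a lattice \cite[Lemma 3.9]{mostow}, see also \cite{geng}. This applies to $Q$.
\item[(F4)] A simply connected nilpotent group has a lattice if and only if its Lie algebra has a $\QQ$-form. A lattice $\Lambda$ is uniform, and the $\ZZ$-span of $\log\Lambda$ is a lattice which spans a $\QQ$-form. The group $[\Lambda,\Lambda]$ is a lattice in the commutator subgroup \cite[Chapter II]{rag}.
\end{enumerate}

The next lemma is a form of the well-known recurrence argument for Borel density, compare \cite{dani} and \cite{Z3}.

\begin{lem}\label{lem:rec}
Let $L\subseteq P$ have finite covolume, let $\rho$ be a finite-dimensional real representation of $P$, and let $v$ be fixed by $L$.
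\begin{enumerate}
\item If $Y\in\frp$ and $Y^kv=0$ for some $k$, then $Yv=0$.
\item The ideal $[\frp,\ps]$ annihilates $v$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A=d\rho(Y)$, with nilpotent Jordan part $A_{\rm n}$. By Poincar\'e recurrence on $P/L$, for almost every $g$ the vector $w=\rho(g)v$ satisfies $e^{t_jA}w\to w$ for some sequence $t_j\to\infty$. Decomposing $w$ into generalized eigenvectors shows that $A_{\rm n}w=0$. By continuity, $A_{\rm n}v=0$. If $A^kv=0$, then $Av=A_{\rm n}v$, which proves (1).

The elements of $[\frp,\frr]$ act nilpotently in every representation, and $\frs$ is generated by elements with this property \cite[Lemma 5.1]{BGZ}. So (2) follows from (1).
\end{proof}

\section{Nil-invariant symmetric bilinear forms}\label{sec:nil}

The skew pairings which \cite[Appendix A]{BGZ} determines for $\mathfrak{sl}_2$ and $\mathfrak{so}_3$ are known in ring theory as commuting maps. We use the following theorem of Bre\v sar and Zhao.

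\begin{thm}[{\cite[Theorem 3.2]{BZ}}]\label{thm:BZ}
Let $\frl$ be a real Lie algebra and $W$ an $\frl$-module in which no non-zero vector is annihilated by $[\frl,\frl]$. If a linear map $f:\frl\to W$ satisfies $X\cdot f(X)=0$ for all $X\in\frl$, then $f$ is a homomorphism of $\frl$-modules.
\end{thm}

\begin{proof}[Proof of Theorem \ref{mthm:normal}]
Let $\met$ be nil-invariant. Let $b_0$ be its average over the compact subgroup of $\Inn(\frg)$ generated by $\frk$. By Theorem \ref{thm:BGZ}, all translates of $\met$ under this group are $\gs$-invariant and have the same restriction to $\gs$. Hence $b_0$ is invariant. The difference $\beta=\met-b_0$ is $\gs$-invariant, vanishes on $\gs\times\gs$, and has average zero. We must show that $\beta(\frg,\frc)=0$.

First, $\beta(\frg,[\gs,\gs])=\beta([\frg,\gs],\gs)=0$. Put $W=[\frk,\gs]$. This is a $\frk$-module without invariants, and $\frc=[\gs,\gs]+W$. So it remains to show that the map
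\[
f:\frk\to W^*,\qquad f(A)=\beta(A,\cdot)|_W,
\]
is zero. For $X\in W$, the operator $\ad(X)$ is skew for $\beta$. Therefore
\[
(A\cdot f(A))(X)=\beta(A,[X,A])=0.
\]
By Theorem \ref{thm:BZ}, the restriction of $\beta$ to $\frk\times W$ is $\frk$-invariant. It thus equals its average, which is zero.

Conversely, an invariant form is preserved by the Zariski closure of $\Inn(\frg)$. This closure acts on $\frg/\frc$ through a compact group, so the nilpotent elements of its Lie algebra act trivially there. Hence every form $b_0+\pi^*b$ is nil-invariant.
\end{proof}

\section{Compact factors and metric radicals}\label{sec:radical}

In the decomposition \eqref{eq:mu} we have $\frc=[\frm,\ms]$.

\begin{lem}\label{lem:meets}
Every non-zero ideal of $\frm$ meets $\frc$ non-trivially.
\end{lem}
\begin{proof}
Let $\frj$ be an ideal with $\frj\cap\frc=\zsp$. It embeds as an ideal in the compact algebra $\frm/\frc$, where it has a complementary ideal. The preimage of that ideal is complementary to $\frj$ in $\frm$. So $\frj$ is a compact direct factor, and $\frj=\zsp$.
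\end{proof}

Suppose that $\frm$ has an invariant scalar product $q$. Taking orthogonal spaces with respect to $q$, we put
\[
\frz=\frc^\perp,\qquad \frv=\ms^\perp.
\]
By invariance, $\frz$ is the centralizer of $\ms$ in $\frm$.

\begin{lem}\label{lem:z}
We have $\frz\subseteq\frc$. Hence $\frz$ is totally isotropic and is the center of $\ms$. Moreover, $\frz=\frz(\frm)\oplus\frv$, and $\frv\cong\frk_1^*$ as an $\frm$-module.
\end{lem}
\begin{proof}
The ideal $\frz$ is a module for the semisimple algebra $\frm/\ms$. A submodule complementary to $\frz\cap\frc$ is an ideal of $\frm$, so it is zero by Lemma \ref{lem:meets}. The last claim is dual to the decomposition $\frm/\frc=(\ms/\frc)\times([\frm,\frm]/\frc)$.
\end{proof}

In particular, $\dim\frk_1$ is at most the index of $q$. Since $\frk_1\cong\frk_1^*$, we also have $\delta(L)=\dim\frv^L$.

\begin{proof}[Proof of Theorem \ref{mthm:structure}]
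Write $\met=b_0+\pi^*b'$ as in Theorem \ref{mthm:normal}, and let $q$ be the restriction of $b_0$ to $\frm$. Invariance and $[\frm,\fru]=\zsp$ give $b_0(\frc,\fru)=0$. Hence $b_0-q$ vanishes on $\frc\times\frg$, and $\met=q+\pi^*b$ for some $b$.

Let $\frj$ be the kernel of $q$ in $\frm$. Then $\frj\cap\frc$ is an ideal of $\frg$ contained in $\frg^\perp$, so it is zero. By Lemma \ref{lem:meets}, $\frj=\zsp$. Thus $q$ is a scalar product.

For $t\in\RR$, let $X$ be in the kernel of the form $q+t\pi^*b$ on $\frm$. Then $q(X,\frc)=0$, so $X\in\frz\subseteq\frc$. Hence $\pi X=0$, which gives $q(X,\frm)=0$ and $X=0$. All these forms are therefore non-degenerate, and their signature does not depend on $t$. This proves (1).

Define $\varphi:\fru\to\frm$ by
\[
q(\varphi A,X)=-b(\pi A,\pi X)\qquad(A\in\fru,\ X\in\frm).
\]
The right side vanishes for $X\in\frc$, so $\varphi A\in\frz$. The vectors $A+\varphi A$ are orthogonal to $\frm$ for $\met$, and by (1) they form its orthogonal complement. Since $\pi\varphi A=0$,
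\[
\langle A+\varphi A,A'+\varphi A'\rangle=\langle A+\varphi A,A'\rangle=b(\pi A,\pi A').
\]
This proves (2) and (3).
\end{proof}

\begin{remark}
Conversely, each pair $(q,b)$ defines a nil-invariant form satisfying (1)--(3). The ideals of $\frg$ inside $\frg^\perp$ are the graphs of $\varphi$ over those ideals $\fru'$ of $\fru$ which lie in the kernel of $b|_\fru$ and satisfy $\varphi(\fru')\subseteq\frz(\frm)$ and $\varphi([\fru,\fru'])=\zsp$. So Theorem \ref{mthm:structure} describes all effective nil-invariant forms.
\end{remark}

\begin{proof}[Proof of Corollary \ref{mcor:index}]
An invariant scalar product is effective and nil-invariant. In the other direction, Theorem \ref{mthm:structure}(1) shows that $q$ has index at most $\ell$. Extend $q$ by a definite invariant scalar product on $\fru$. For a suitable sign, this does not change the index.

For the second claim, we recall a standard argument. The simple Levi factors of $\frg$ that centralize $\frr$ form an orthogonal direct factor for the invariant scalar product. Removing it, we may assume that the Levi subalgebra $\frf$ acts faithfully on $\frr$. The centralizer of $\frr$ is then an ideal that meets $\frf$ trivially, so it lies in $\frr$. By invariance, $\frr^\perp$ centralizes $\frr$. Hence $\frr^\perp$ is totally isotropic, and its dimension is $\dim\frf$.
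\end{proof}

\section{Stabilizers and lattices}\label{sec:lattices}

Call a closed subgroup $L$ of $Q$ \emph{tame} if it has finite covolume and contains an open normal subgroup $L_1$ of finite index whose commutator subgroup is discrete. By Lemma \ref{lem:app} in the appendix, $L_1$ then contains a uniform lattice. By (F1), this is a lattice in $Q$, and it is uniform in $Q$ if $L$ is.

\begin{prop}\label{prop:tame}
Let $G=Q\times U$ act transitively, isometrically and almost effectively on a pseudo-Riemannian manifold $M=G/H$ of finite volume. Let $L$ be the closure of the projection of $H$ to $Q$. Then $L$ is tame, and it is uniform if $M$ is compact.
\end{prop}
\begin{proof}
The group $L$ has finite covolume by (F1), and $M$ maps onto $Q/L$. It remains to find $L_1$.

By Theorems \ref{thm:BGZ} and \ref{mthm:structure},
\begin{equation}\label{eq:h}
\frh=\{A+\varphi A\mid A\in\frh_0\}
\end{equation}
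for a subspace $\frh_0\subseteq\fru$ and a linear map $\varphi:\fru\to\frz$. Since $\frz$ is abelian and commutes with $\fru$, we have $[A+\varphi A,A'+\varphi A']=[A,A']$. So $\frh_0$ is a subalgebra, and $\varphi$ vanishes on $[\frh_0,\frh_0]$.

The projection of $H$ to $U$ normalizes $\frh_0$. The normalizer of $\frh_0$ in $U$ is the product of $\RR^d$ and a compact group. Let $U_0$ be its identity component. Then $H_1=H\cap(Q\times U_0)$ is a normal subgroup of finite index in $H$. The group $U_0'=[U_0,U_0]$ is compact, and
\[
[H_1,H_1]\subseteq C:=H\cap(Q\times U_0').
\]

The subalgebra $\frh_0$ is an ideal, hence a direct factor, of the compact algebra $\fru_0$. Therefore $\frh_0\cap[\fru_0,\fru_0]=[\frh_0,\frh_0]$. By \eqref{eq:h}, the Lie algebra of $C$ is $[\frh_0,\frh_0]\subseteq\fru$. So the projection $\Delta$ of $C$ to $Q$ is countable. It is also closed, because $U_0'$ is compact. Hence $\Delta$ is discrete.

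Let $L_1$ be the closure of the projection of $H_1$ to $Q$. It is a closed normal subgroup of finite index in $L$, and $[L_1,L_1]\subseteq\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:transitive}]
Assume (1). Theorems \ref{thm:BGZ} and \ref{mthm:structure} give the scalar product in (3), and Proposition \ref{prop:tame} gives the lattice.

Assume (3), and let $\Gamma$ be a lattice in $Q$. Then $\Gamma\times\ZZ^d$ is a lattice in $G$. The scalar product extends to $\frg$ as in the proof of Corollary \ref{mcor:index}. This gives (2).

Assume (2). The bi-invariant metric descends to the quotient of $G$ by the lattice, which gives (1). Each step respects compactness.
\end{proof}

\begin{remark}
Since $\frh\cap\frm=\zsp$, the group $Q$ acts locally freely on $M$, and its orbits are non-degenerate. If $\frg$ has no compact direct factor, the stabilizer $H$ is itself a lattice.
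\end{remark}

\section{Full isometry groups}\label{sec:full}

Throughout this section, $\frm$ carries an invariant scalar product $q$.

\subsection{Killing fields on quotients by lattices}
For solvable groups, the following is contained in \cite{BG}.

\begin{prop}\label{prop:killing}
Equip $P=Q\times\RR^e$ with the bi-invariant metric given by $q$ and a scalar product on $\RR^e$. For every lattice $\Gamma$ in $P$, the Lie algebra of $\Iso(P/\Gamma)$ is isomorphic to $\frp\times\frv^\Gamma$.
\end{prop}
\begin{proof}
For $Y\in\frp$, let $Y\lf$ and $Y\rf$ be the left-invariant and the right-invariant vector field with value $Y$ at the identity. A Killing field $X$ on $P$ is determined by its $1$-jet, that is, by the values of $X$ and $\nabla X$ at the identity. The $1$-jets of $Y\lf$ and $Y\rf$ are $(Y,-\frac12\ad Y)$ and $(Y,\frac12\ad Y)$.

The group $P$ acts on its finite-dimensional space of Killing fields by right translations, and $Y\in\frp$ acts as $[Y\lf,\cdot]$, up to sign. The Killing fields on $P/\Gamma$ are the $\Gamma$-fixed ones. They include the complete fields $Y\rf$ for $Y\in\frp$ and $\xi\lf$ for $\xi\in\frv^\Gamma$. These span a copy of $\frp\times\frv^\Gamma$, because $\frv$ is abelian and $\frv\cap\frz(\frp)=\zsp$. We show that there are no others.

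Let $X$ be a $\Gamma$-fixed Killing field. After subtracting some $Y\rf$, its $1$-jet is $(0,D)$ with $D$ skew. Then $[Y\lf,X]$ has $1$-jet $(DY,\pm\frac12[D,\ad Y])$. By Lemma \ref{lem:rec}(2), $D\frc=\zsp$. By skewness, $D\frp$ lies in $\frc^\perp$, the centralizer of $\ps$.

Let $Y\in\ps$ and $Z=DY$. Both $D\circ\ad Y$ and $\ad Y\circ D$ vanish. Hence $[Y\lf,X]=\frac12(Z\lf+Z\rf)$, and this field commutes with $Y\lf$. By Lemma \ref{lem:rec}(1), $[Y\lf,X]=0$. Thus $D\ps=\zsp$, and $D\frp\subseteq\ps^\perp=\frv$.

The operator $D$ annihilates the curvature tensor, so it is a derivation of the triple product $[[A,B],C]$. For $A,B\in\frk_1$ put
\[
c(A,B)=D[A,B]-[DA,B]-[A,DB]\in\frv.
\]
The derivation property reads $c([A,B],C)=[C,c(A,B)]$. As $\frk_1$ is perfect and has no invariants in $\frv$, there is a well-defined linear map $\gamma:\frk_1\to\frv$ with
\[
\gamma([A,B])=c(A,B)=[B,\gamma(A)].
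\]
So $\gamma\circ\ad B=-\ad B\circ\gamma$. Applying this twice gives $\gamma\circ\ad[B,B']=\ad[B,B']\circ\gamma$. It follows that $[\frk_1,\gamma(\frk_1)]=\zsp$, so $\gamma=0$ and $c=0$.

By Whitehead's lemma, $D=\ad\,\xi$ on $\frk_1$ for some $\xi\in\frv$. Both operators vanish on $\ps$, so they are equal. Hence $X=\xi\rf-\xi\lf$, and $\Gamma$-invariance means $\xi\in\frv^\Gamma$.
\end{proof}

\subsection{Lattices with few invariants}
The lattice constructed in Section \ref{sec:lattices} lies in $L_1$, and may have more fixed vectors in $\frv$ than $L$ has. We now remedy this. For a simple ideal $\frf$ of $\frk_1$, let $\frv_\frf\cong\frf^*$ be the corresponding simple submodule of $\frv$.

\begin{lem}\label{lem:central}
If $L\subseteq Q$ has finite covolume, then $\frm^L\subseteq\frz$.
\end{lem}
\begin{proof}
Let $X\in\frm^L$. Lemma \ref{lem:rec}(2) gives $[\frc,X]=\zsp$, so $X\perp[\frm,\frc]$. For $Y\in\ms$ we have $\ad(Y)^2\frm\subseteq[\frm,\frc]$. Hence $\ad(Y)^2X=0$, and $[Y,X]=0$ by Lemma \ref{lem:rec}(1).
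\end{proof}

\begin{lem}\label{lem:ideal}
Let $\Gamma$ be a lattice in $Q$. The Lie algebra $\frk'$ of the closure of the image of $\Gamma$ in $\Inn(\frk_1)$ is an ideal of $\frk_1$.
\end{lem}
\begin{proof}
By (F3) and (F4), $\Gamma$ preserves a lattice in $\frz(\frn)$. We have
\[
\frv\subseteq\frz(\frn)\subseteq[\frm,\frn]^\perp\cong(\frm/[\frm,\frn])^*.
\]
The non-trivial composition factors of $\frm/[\frm,\frn]$ are the simple Levi factors, each occurring once. So the direct sum $W$ of the composition factors of the $\frm$-module $\frz(\frn)$ is the sum of $\frk_1$, an ideal $\frs'$ of $\frs$, and a trivial module.

By (F2), the Zariski closure of $\Gamma$ in $\mathrm{GL}(W)$ has Lie algebra $\fra=\frk'\times\frs'$. Passing to a subgroup of finite index, we may assume that this closure is connected. Since it is reductive, $W$ is the semisimplification of the $\Gamma$-module $\frz(\frn)$. Therefore $\Gamma$ preserves a lattice in $W$, and $\fra$ is defined over $\QQ$.

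Let $\fra_0$ be the sum of the center of $\fra$ and those $\QQ$-simple ideals that lie in $\frk'$. Then $\fra_0W$ is a rational $\Gamma$-invariant subspace of the summand $\frk_1$. On it, $\Gamma$ preserves a lattice and a definite form, so it acts through a finite group. Thus $\fra_0\fra_0W=\zsp$. As $\fra_0$ acts semisimply, $\fra_0=\zsp$.

Hence $\fra$ is semisimple, and every simple ideal $\frb$ of $\fra_\CC$ is Galois conjugate to a simple ideal of $\frs'_\CC$. It follows that $\dim\frb W_\CC=\dim\frb$. For $\frb\subseteq\frk'_\CC$ this says $[\frb,(\frk_1)_\CC]=\frb$.
\end{proof}

\begin{lem}\label{lem:cotangent}
Let $\frf$ be a simple ideal of $\frk_1$ with $\frv_\frf\not\subseteq[\frn,\frn]$. Then $\frf+\frv_\frf$ is a non-degenerate ideal of $\frm$.
\end{lem}
\begin{proof}
By assumption, the ideal $[\frn,\frn]^\perp$ maps onto the simple quotient $\frm/\frv_\frf^\perp\cong\frf$. An ideal is the sum of its intersections with the radical and a Levi subalgebra, so $\frf\perp[\frn,\frn]$.

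Let $W$ be the bracket of $\frf$ with the radical of $\frm$. Then $W\subseteq\frn$ and $W=[\frf,W]$, so $W\perp\frn$. Also, $W$ is orthogonal to the centralizer of $\frf$. Since $\frm$ is the sum of $\frf$, $W$ and this centralizer, $q$ embeds $W$ into $\frf^*$. As $\frv_\frf\subseteq W$, we get $W=\frv_\frf$. Hence $\frf+\frv_\frf$ is an ideal. It is non-degenerate because $\frv_\frf$ is totally isotropic and dual to $\frf$.
\end{proof}

\begin{lem}\label{lem:tits}
For a compact semisimple group $K$, the group $K\ltimes\frk^*$ has a uniform lattice without non-zero fixed vectors in $\frk^*$.
\end{lem}
\begin{proof}
Identify $\frk^*$ with $\frk$. Choose a Chevalley basis such that $\frk$ is spanned by the vectors $iH_\alpha$, $E_\alpha-E_{-\alpha}$ and $i(E_\alpha+E_{-\alpha})$. Let $\Lambda$ be their $\ZZ$-span, and let $F$ be the stabilizer of $\Lambda$ in $K$, a finite group.

The group $F$ contains the elements of the maximal torus on which all simple roots take values $\pm1$. No root is divisible by two in the root lattice, so a vector fixed by these elements lies in the Cartan subalgebra. The group $F$ also contains Tits's representatives $\exp\frac\pi2(E_\alpha-E_{-\alpha})$ of the reflections in the Weyl group. Hence $\frk^F=\zsp$, and $F\ltimes\Lambda$ is the required lattice.
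\end{proof}

\begin{prop}\label{prop:few}
If $L\subseteq Q$ is tame, then $Q$ has a lattice $\Gamma$ with $\delta(\Gamma)\le\delta(L)$. If $L$ is uniform, $\Gamma$ can be chosen uniform.
\end{prop}
\begin{proof}
By Lemma \ref{lem:app}, $L^\circ$ is central in $L_1$, and $L_1=\Gamma_1L^\circ$ for a lattice $\Gamma_1$ of $Q$. By Lemma \ref{lem:central}, $\frl\subseteq\frz$. So $L_1$ and $\Gamma_1$ have the same image in $\Inn(\frk_1)$. By Lemma \ref{lem:ideal}, the Lie algebra $\frk'$ of the closure of this image is an ideal. Replacing $L_1$ and $\Gamma_1$ by subgroups of finite index, with $L_1$ still normal in $L$, we may assume that the closure is connected. Lemmas \ref{lem:z} and \ref{lem:central} then give
\[
\frm^{L_1}=\frz(\frm)\oplus\bigoplus_{\frf\not\subseteq\frk'}\frv_\frf .
\]

Let $\frk_2$ be the sum of those $\frf\not\subseteq\frk'$ for which $\frv_\frf\not\subseteq[\frn,\frn]$. By Lemma \ref{lem:cotangent}, there is an orthogonal decomposition $\frm=\frm'\times(\frk_2\ltimes\frk_2^*)$. Correspondingly,
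\[
Q=Q'\times(K_2\ltimes\frk_2^*).
\]
The group $L_1$ acts trivially on $\frk_2$, so its projection to the second factor is abelian. Hence $[L_1,L_1]\subseteq Q'$.

Put $\frw=(\frm')^{L_1}$. This abelian ideal is the sum of $\frz(\frm)$ and those $\frv_\frf$ with $\frf\not\subseteq\frk'$ and $\frv_\frf\subseteq[\frn,\frn]$. Let $L'$ and $L_1'$ be the closures of the groups generated by $\exp\frw$ and the projections to $Q'$ of $L$ and $L_1$, respectively. Then $L_1'$ is normal of finite index in $L'$. Its commutator subgroup lies in the discrete group $[L_1,L_1]$. So $(L')^\circ$ is central in $L'_1$, and therefore $\frl'=\frw$.

We claim that $L'$ preserves a lattice in $\frw$. By (F3) and (F4) applied to $\Gamma_1$, the discrete group $[L_1,L_1]\cap[N,N]$ is a lattice in $[N,N]$. It is normalized by $L$. Hence $L$ preserves a lattice in $[\frn,\frn]$, and also in the rational subspace $[\frn,\frn]^{L_1}$. Now $\frw$ is the direct sum of $[\frn,\frn]^{L_1}$ and a subspace of $\frz(\frm)$. This proves the claim.

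By Lemma \ref{lem:app}, $L'$ contains a uniform lattice $\Gamma'$ with $\Gamma'\exp\frw=L'$. It is a lattice in $Q'$ by (F1), uniform if $L$ is. Since $\exp\frw$ acts trivially on $\frv$, the groups $\Gamma'$ and $L$ have the same fixed vectors in $\frv\cap\frm'$. Take for $\Gamma$ the product of $\Gamma'$ and the lattice in $K_2\ltimes\frk_2^*$ from Lemma \ref{lem:tits}.
\end{proof}

\subsection{Characterization of the full isometry algebras}

\begin{lem}\label{lem:right}
In the situation of Proposition \ref{prop:tame}, suppose that $\frg$ is the Lie algebra of $\Iso(M)$. Then $\delta(L)\le\dim\frz(\fru)$.
\end{lem}
\begin{proof}
Let $\xi\in\frv^L$. Then $\exp(t\xi)$ commutes with $H$, so $gH\mapsto g\exp(t\xi)H$ is a flow on $M$ that commutes with $G$. It is isometric, since $\xi\in\gs$ and $\met$ is $\gs$-invariant. So it is generated by a unique $Z_\xi\in\frz(\frg)$, and $Z_\xi-\xi\in\frh$.

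The $\fru$-component of $Z_\xi$ lies in $\frz(\fru)$ and depends linearly on $\xi$. If it vanishes, then $Z_\xi-\xi\in\frh\cap\frm=\zsp$, and so $\xi\in\frv\cap\frz(\frm)=\zsp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm:full}]
Assume (1), and let $G$ be the universal cover of $\Iso(M)^\circ$. Then (2) follows from Theorem \ref{mthm:transitive}, Propositions \ref{prop:tame} and \ref{prop:few}, and Lemma \ref{lem:right}.

Assume (2). Changing the sign of $q$ if necessary, we may assume that adding positive directions does not change its index. Put $e=d-\delta(\Gamma)\ge0$ and
\[
M_1=(Q\times\RR^e)/(\Gamma\times\ZZ^e),
\]
with $\RR^e$ Euclidean. By Proposition \ref{prop:killing}, $M_1$ has isometry algebra $\frm\times\RR^d$.

Choose an involution of $K_0$ that preserves each simple factor and is non-trivial on it. The associated compact Riemannian symmetric space $M_2$ has isometry algebra $\frk_0$ \cite[Chapter V, Theorem 4.1]{helgason}. Its Ricci operator is invertible. Scale $M_2$ so that the Ricci operators of $M_1$ and $M_2$ have no common eigenvalue. Then every isometry of $M=M_1\times M_2$ preserves both product foliations, so the isometry algebra of $M$ is $\frm\times\RR^d\times\frk_0=\frg$. The space $M$ is homogeneous and locally symmetric, has finite volume, and has the index of $q$. It is compact if $\Gamma$ is uniform.
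\end{proof}

\section{Small index and a further example}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{mcor:two}]
Since $\dim\frk_1\le2$, we have $\frk_1=\zsp$. So $\delta$ vanishes, and the conditions in Theorems \ref{mthm:transitive} and \ref{mthm:full} agree.

Decompose $(\frm,q)$ into indecomposable orthogonal factors. None of them is definite, so there are at most two factors of index one, or a single factor of index two. A factor of index one is $\sltwo$ or an oscillator algebra \cite{medina}. A factor of index two is solvable \cite{KO1}, which leads to case (II).

The algebras in (I) admit lattices, because each factor does; see \cite{MR} for the oscillator groups. Conversely, suppose that $\frm$ is a product of factors of index one, $j$ of which are oscillator algebras, and that $Q$ has a lattice $\Gamma$. Then $Q$ acts on $\frn/[\frn,\frn]$ by rotations, through its abelian quotient $\RR^j$. We view the frequencies as linear forms on $\RR^j$.

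By (F3) and (F4), $\Gamma$ preserves a lattice in $\frn/[\frn,\frn]$, so a subgroup of finite index acts trivially. By (F1), the image of this subgroup spans $\RR^j$. The frequencies take values in $2\pi\ZZ$ on this image, so they generate a discrete group. Those that belong to the same oscillator factor are proportional, hence commensurable.
\end{proof}

The next example shows that the condition on $\delta$ in Theorem \ref{mthm:full} cannot be omitted. We construct an algebra $\frm$ such that $Q$ has uniform lattices, but $\delta(\Gamma)\ge1$ for every lattice $\Gamma$. Then $\frm$ acts transitively on a compact pseudo-Riemannian manifold, but is not the full isometry algebra of any homogeneous space of finite volume.

\begin{example}\label{ex:quaternion}
Let the group $K$ of unit quaternions act on $W=\HH^7$ by left multiplication. For an imaginary quaternion $\mu$, the form $\omega_\mu(x,y)=\mathrm{Re}(x\mu\bar y)$ on $\HH$ is alternating and $K$-invariant. For $(s,t)\in E=\RR^2$, define a form on $W$ by
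\[
\theta_{(s,t)}=\omega_{si+t\sqrt{23}j}\oplus s\,\omega_i\oplus t\,\omega_i^{\oplus2}\oplus(s+t)\,\omega_i^{\oplus3}.
\]
Over $\CC$, this pencil degenerates at five points of $\mathbb{P}(E_\CC)$. At $s=0$, $t=0$ and $s+t=0$, the kernel has dimension $4$, $8$ and $12$. At the two points with $s^2+23t^2=0$, the kernel is the standard two-dimensional representation of $K$.

View $\theta\in E^*\otimes\Lambda^2W^*$ as a closed $3$-form on $\frl=(\frk\ltimes W)\times E$. Let $\frm=\frl\oplus\frl^*$ be Bordemann's $T^*$-extension \cite{bordemann}, with bracket
\[
[X+\alpha,Y+\beta]=[X,Y]+\ad^*(X)\beta-\ad^*(Y)\alpha+\theta(X,Y,\cdot).
\]
The dual pairing is an invariant scalar product. We have $\ms=\frn=E\oplus W\oplus\frl^*$ and
\[
\frn/[\frn,\frn]=E\oplus W,\qquad [\frn,\frn]/[\frn,[\frn,\frn]]=E^*\oplus W^*.
\]
Further, $\frc=W\oplus\frl^*$ contains $\frc^\perp=\frk^*\oplus E^*$. A compact direct factor would lie in $\frc^\perp$ and meet $\frc$ trivially, so $\frm$ has none. The $\QQ$-algebra generated by $i$ and $\sqrt{23}j$ defines a $\QQ$-form of $\frn$. Hence $Q=K\ltimes N$ has a uniform lattice.

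Now let $\Gamma$ be any lattice in $Q$. By (F3), $\Gamma\cap N$ is a lattice in $N$, so the image $F$ of $\Gamma$ in $K$ is finite. Suppose that $\delta(\Gamma)=0$. Then $F$ is not abelian, and in particular it contains $-1$.

The lattice $\Gamma\cap N$ defines $F$-invariant $\QQ$-structures on the two quotients above. The subspaces $E$, $W$ and $W^*$ are rational, being eigenspaces of $-1$. The pencil $\theta:E\to\mathrm{Hom}(W,W^*)$ is rational, being induced by the bracket. Its three real degenerate points are distinguished by the dimensions of their kernels, so each is a rational point. Hence the $\QQ$-structure on $\mathbb{P}(E)$ is the standard one. The other two points, and the kernels there, are thus defined over $k=\QQ(\sqrt{-23})$.

It follows that $F$ is conjugate in $\mathrm{GL}_2(\CC)$ to a subgroup of $\mathrm{SL}_2(k)$. Its traces are real, hence rational, so the orders of its elements divide $4$ or $6$. By the classification of finite subgroups of $K$, the group $F$ contains the quaternion group of order $8$ or the binary dihedral group of order $12$. Their $\QQ$-spans are the quaternion algebras $(-1,-1)_\QQ$ and $(-1,-3)_\QQ$, which ramify at $2$ and $3$, respectively. One of them embeds in $\mathrm{M}_2(k)$, so it is split by $k$. This is impossible, because $-23$ is a square in both $\QQ_2$ and $\QQ_3$.
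\end{example}

\section{Simply connected homogeneous spaces}\label{sec:sc}

The construction in the second half of the following proof extends the examples in \cite[Section 10]{BGZ}.

\begin{proof}[Proof of Theorem \ref{mthm:sc}]
Let $M=G/H$ be simply connected, so that $H$ is connected. By \eqref{eq:h}, $H\subseteq Z\times U$ with $Z=\exp\frz$. The simply connected group $Q/Z$ has finite Haar measure. So it is compact and semisimple, which means $\ms\subseteq\frz$. Lemma \ref{lem:z} now gives $\ms=\frc=\frz=\frv$. Hence $\frm=\frk_1\ltimes\frk_1^*$ and $\dim\frk_1\le\ell$. If $\frg$ is the full isometry algebra, Lemma \ref{lem:right} gives $\dim\frk_1\le d$, since $H$ acts trivially on $\frv$.

By (F1), $H$ has finite covolume in $Z\times K_0\times\RR^d$. Its image in the vector group $Z\times\RR^d$ is a linear subspace of finite covolume, so it is the whole group. As $\frh\cong\frh_0$ is compact, already $\frz(\frh)$ projects onto $\frv\times\RR^d$.

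Let $W$ be $\frv$ or $\RR^d$. The elements of $\frz(\frh)$ that project into $W$ form a space of dimension at least $\dim W$. This space maps to an abelian subalgebra of $\frk_0$, with kernel contained in $\frh\cap W$. But $\frh\cap\frv=\zsp$ by \eqref{eq:h}, and the ideal $\frh\cap\RR^d$ is zero by effectiveness. Hence $\dim W\le\rank\frk_0$.

Conversely, let $\frg$ be as stated, with $\frv=\frk_1^*$ and $q$ the dual pairing. Choose a Cartan subalgebra $\frt$ of $\frk_0$ and a linear map $\psi:\frv\times\RR^d\to\frt$ that is injective on each of the two factors. Let $H$ be the graph of the homomorphism $\exp\circ\,\psi:\frv\times\RR^d\to K_0$. It is closed in $G$, and $G/H\cong K_1\times K_0$ is compact and simply connected.

We have $\frh\cap\frv=\frh\cap\RR^d=\zsp$. An ideal of $\frg$ contained in $\frh$ is abelian, so it lies in $\frv\times\RR^d$. Its bracket with $\frk_1$ lies in $\frh\cap\frv$, so the ideal lies in $\frh\cap\RR^d$. Hence the action is almost effective.

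The algebra $\frh$ is the graph of a linear map $\varphi:\frh_0\to\frv$, with $\frh_0\subseteq\frt\times\RR^d$. Fix a definite invariant scalar product $(\cdot,\cdot)$ on $\fru$. Let $p$ be the orthogonal projection of $\fru$ onto the orthogonal complement of $\frh_0$, and extend $\varphi$ by zero on this complement. For $X,X'\in\frm$ and $A,A'\in\fru$, put
\[
\langle X+A,X'+A'\rangle=q(X-\varphi A,X'-\varphi A')+(pA,pA').
\]
This form has kernel $\frh$ and relative index $\dim\frk_1$. It is invariant under $\exp\frv$, $\exp\frt$ and $\RR^d$, hence under $H$. So it defines the required metric on $G/H$.
\end{proof}

\appendix

\section{Lie groups with discrete commutator subgroup}

\begin{lem}\label{lem:app}
Let $L$ be a Lie group, and let $L_1$ be an open normal subgroup of finite index whose commutator subgroup $\Delta$ is discrete. Then $L^\circ$ is central in $L_1$. If $\Ad(L)$ preserves a lattice in $\frl$, which is always the case for $L=L_1$, then $L$ contains a uniform lattice $\Gamma$ with $\Gamma L^\circ=L$.
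\end{lem}
\begin{proof}
For $x\in L_1$, the commutator with $x$ is a continuous map $L^\circ\to\Delta$, so it is constant. This proves the first claim.

Put $E=L/\Delta$ and $A=L_1/\Delta$, and let $n$ be the index of $A$ in $E$. The group $A$ is abelian and $A^\circ$ is divisible, so $A^\circ$ is a direct factor of $A$. Thus the class of $E$ in the cohomology group $\mathrm{H}^2(E/A^\circ,A^\circ)$ of abstract groups restricts to zero on $A/A^\circ$. By transfer, it is annihilated by $n$. Multiplication by $n$ on $A^\circ$ is onto, with finite kernel $A^\circ[n]$, so the class comes from $\mathrm{H}^2(E/A^\circ,A^\circ[n])$. This means that $E$ has a subgroup $D$ with
\[
DA^\circ=E,\qquad D\cap A^\circ=A^\circ[n].
\]

The group $E$ acts on $\frl$ through the finite group $E/A$. Let $\frl_0$ be the span of the kernel of $\exp:\frl\to A^\circ$, and let $\frl_1$ be an invariant complement. The representations $\frl$ and $\frl_0$ of $E/A$ can be defined over $\QQ$, hence so can $\frl_1$. The exponential of an invariant lattice in $\frl_1$ is an $E$-invariant uniform lattice $\Lambda$ in $A^\circ$.

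The subgroup $D\Lambda$ meets every component of $E$, and it meets $A^\circ$ in the uniform lattice $A^\circ[n]\Lambda$. So it is discrete and uniform in $E$. Its preimage in $L$ is the required lattice $\Gamma$.
\end{proof}

\end{document}
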